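\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
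\DeclareMathOperator{\rank}{rank}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A direct construction of Hilbert modular Eisenstein congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any totally real field, Fretwell and Roberts obtain congruences between Hilbert Eisenstein series of level $\fm$ and cuspidal eigenforms of level $\fm\fp$, in parallel weight $k\geq 3$. We give a short proof of their existence theorem that uses no integral model of a Hilbert modular variety. A cusp form of large weight is written down as a polynomial in the Eisenstein series and a theta series, and a classical argument in group cohomology then lowers the weight. The proof needs no smallness condition on the level and preserves the character. We also prove their criterion for a newform to satisfy the congruence, and remove the auxiliary hypotheses from its converse.
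\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's congruence $\tau(n)\equiv\sigma_{11}(n)\bmod 691$ can be proved by one subtraction. The normalised Eisenstein series of weight $12$ has constant term $691/65520$, and taking away this multiple of the cube of the theta series of $E_8$ leaves a cusp form. Ribet \cite{ribet} argues in the same way in other weights. Over $\QQ$ there are also congruences ``of local origin'', whose modulus divides an Euler factor (see \cite{bm}, \cite{df}).

Over a totally real field $F$ there are many cusps, and it is not clear what to subtract. Wiles \cite{wiles90} uses Chai's theorem that in large weight all systems of constant terms occur integrally. This rests on compactifications of the Hilbert modular variety over $\mathbb{Z}_l$ (see \cite{silliman}). Shih \cite{shih} proves an analogue for Hida families, also by geometry, and Martin \cite{martin} obtains congruences in weight $2$ from a mass formula. Fretwell and Roberts \cite{fr} treat congruences of local origin in each parallel weight $k\geq3$. They evaluate the constant terms of a level raised Eisenstein series from its defining sum, view its reduction as a section on a toroidal compactification, and apply the lifting theorem of Lan and Suh \cite{lansuh}. That theorem comes from a vanishing theorem in characteristic $l$, and is stated for $l\geq[F:\QQ]$.

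In this paper we show that one subtraction is still enough, provided that the Eisenstein series $E$ is first raised to a power. Each non-zero constant term of $E$ is a root of unity times a single number $\lambda$, and the $E_8$ lattice gives a form $\Theta$ whose constant terms are all $1$. So for suitable powers $n>m$ of $l$, and the exponent $j$ that balances the weights,
\begin{equation}\label{eq:intro}
E^n-\lambda^{n-m}E^m\Theta^j
\end{equation}
is a cusp form. If $\lambda\equiv0$ modulo a prime above $l$, then it is congruent to $E(q^n)$, and a power of the Hecke operator $T_l$ turns this back into $E(q)$. It only remains to return from weight $kn$ to weight $k$.

The outcome is Theorem \ref{thm:existence}, which contains \cite[Theorem 5.1]{fr}. For narrow class number one and prime level it reads as follows.

\begin{thm}\label{thm:1}
Let $F$ be totally real of narrow class number one, let $k>2$ be even and let $\fp$ be a prime of $F$. Let $l>k+1$ be a prime that is unramified in $F$ and does not divide $N(\fp)$. If
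\begin{equation}\label{eq:taster}
\ord_l\big(\zeta_F(1-k)(1-N(\fp)^k)\big)>0,
\end{equation}
then there are a normalised cuspidal eigenform $f$ of parallel weight $k$, level $\fp$ and trivial character, and a prime $\Lambda\mid l$, such that $c(\fq,f)\equiv1+N(\fq)^{k-1}\bmod\Lambda$ for all primes $\fq\neq\fp$.
\end{thm}

The proof occupies Sections 3 and 4 and one paragraph of Section 5. Apart from the Deligne--Serre lemma, the results that it quotes are all statements over $\mathbb{C}$. They are the constant terms of a primitive Eisenstein series, the transformation law of theta series, and the Jacquet--Langlands and Eichler--Shimura isomorphisms.

Fretwell and Roberts also ask when $f$ can be chosen new. We answer this in Theorem \ref{thm:main}, of which the following is a special case.

\begin{thm}
Let $F,k,\fp,l$ be as in Theorem \ref{thm:1}. Some newform of weight $k$, level $\fp$ and trivial character satisfies the congruence if and only if \eqref{eq:taster} holds and $l\mid(1-N(\fp)^k)(1-N(\fp)^{k-2})$.
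\end{thm}

For necessity we use the $q$-expansion principle and Galois representations, as \cite{fr} does, but no theta operators or partial Hasse invariants. For sufficiency \cite{fr} quotes a level raising theorem of Taylor \cite{taylor}, which costs extra hypotheses on $l$. We prove the level raising instead, and these hypotheses disappear.

Several of the ideas below are old. The interplay between $l$-th powers and $T_l$ is in Serre \cite{serre}, and Hida used theta series as auxiliary Hilbert modular forms \cite[Lemma 1.4.2]{wiles88}. Proposition \ref{prop:weight} is a case of Hida's independence of weight \cite{hida}, proved by the method of Hida and of Ash and Stevens \cite{as}. The passage from Ihara's lemma to level raising is Ribet's \cite{ribeticm}, and the case of even degree follows Taylor \cite{taylor}. In odd degree we need Ihara's lemma for Shimura curves at an Eisenstein ideal, a case that \cite{dt} and \cite{ms} do not cover, and we prove it using CM points. We know of no earlier source for that argument or for the use of \eqref{eq:intro}.

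\section{Preliminaries}

\subsection{Hilbert modular forms}
We use the following notation.
\begin{itemize}
\item $F$ is totally real of degree $d$, with integers $\OO$, different $\fd$ and finite adeles $\Af$.
\item $\varpi_\fq$ is a uniformiser at the prime $\fq$, viewed as an idele, and $\varpi_\fr=\prod_{\fq\mid\fr}\varpi_\fq$ for squarefree $\fr$.
\item $G=\GL_2(\Af)$, $K=\GL_2(\hat\OO)$ and $U_0(\fn)=\{u\in K: u_{21}\in\fn\hat\OO\}$.
\item $\|g\|=|t_2|$ for $g\in\smat{t_1}{*}{0}{t_2}K$.
\item A narrow ray class character $\chi$ modulo $\fn$ is also viewed as an idele class character, with $\chi(\varpi_\fq)=\chi(\fq)$ for $\fq\nmid\fn$. Its component at $\fn$ is $\chi_\fn$.
\end{itemize}

Let $\mathcal H$ be the upper half plane. A form of parallel weight $k$ is a function $f(z,g)$ on $\mathcal H^d\times G$ that is holomorphic in $z$ (also at the cusps), is right invariant under an open subgroup, and satisfies
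\[f(\gamma z,\gamma g)=N(\gamma_{21}z+\gamma_{22})^kf(z,g)\qquad(\gamma\in\GL_2^+(F)).\]
It belongs to $M_k(\fn,\chi)$ if $f(z,agu)=\chi(a)|a|^{-k}\chi_\fn(u_{22})f(z,g)$ for $a\in\Af^\times$ and $u\in U_0(\fn)$. Under products, weights add and characters multiply.

Write $C_f(g)$ for the constant term of $f(\cdot,g)$. Then $C_{ff'}=C_fC_{f'}$, and the space $S_k(\fn,\chi)$ of cusp forms is defined by $C_f=0$. Shimura's normalised Fourier coefficients \cite[\S2]{shimura}, which vanish at non-integral ideals, are given by
\begin{equation}\label{eq:qexp}
f(z,\diag(y,1))=C_f(\diag(y,1))+\sum_{\nu\gg0}c(\nu y\fd,f)\,q^\nu,\qquad q^\nu=\exp(2\pi i\,\mathrm{Tr}(\nu z)).
\end{equation}
The form $f^{(\fr)}(z,g)=f(z,g\diag(\varpi_\fr^{-1},1))$ has level $\fn\fr$ and coefficients $c(\fc,f^{(\fr)})=c(\fc\fr^{-1},f)$. The Hecke operators act on $M_k(\fn,\chi)$ by
\begin{equation}\label{eq:hecke}
c(\fc,T_\fq f)=c(\fc\fq,f)+\chi(\fq)N(\fq)^{k-1}c(\fc\fq^{-1},f),
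\end{equation}
where the last term is omitted if $\fq\mid\fn$. For $\fq\nmid\fn$ we let $S_\fq$ act by $\chi(\fq)N(\fq)^{k-2}$. An eigenform is an eigenvector for all $T_\fq$, and it is normalised if $c(\OO,f)=1$.

\subsection{Hilbert Eisenstein series}\label{sec:setup}
The following data are fixed throughout. They are those of \cite[Theorem 5.1]{fr}, without the condition that the level be ``small enough''.
\begin{itemize}
\item An integer $k>2$, and primitive narrow ray class characters $\eta,\psi$ of coprime conductors $\fa,\fb$, such that $\fm=\fa\fb$ is squarefree and $\phi=\eta\psi$ has signature $(k,\dots,k)$ modulo $2$.
\item A prime ideal $\fp\nmid\fm$. From now on $\fn=\fm\fp$.
\item A prime $l>k+1$, unramified in $F$ and prime to $\fn$, and a prime $\Lambda'\mid l$ of $\mathbb{Z}[\eta,\psi]$.
\end{itemize}
Choose an isomorphism $\mathbb{C}\cong\overline{\QQ}_l$ inducing $\Lambda'$. It selects a prime above $\Lambda'$ in each number field containing $\mathbb{Z}[\eta,\psi]$, and any given such prime is selected by some choice. Let $R$ be the ring of integers of a finite extension of $\QQ_l$, enlarged whenever necessary, with maximal ideal $\Lambda$ and residue field $\FF$. Congruences are modulo $\Lambda$ unless stated otherwise.

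The Eisenstein series $E_k=E_k(\eta,\psi)\in M_k(\fm,\phi)$ has Dirichlet series $\sum c(\fc,E_k)N(\fc)^{-s}=L(\eta,s)L(\psi,s-k+1)$ \cite[Proposition 3.4]{shimura}. Its constant terms are computed in \cite{ozawa} and \cite[Theorem 2]{dk}, and we need only their shape. The normalised constant terms of \cite{dk} are our numbers $\|g\|^kC_f(g)$.

\begin{prop}[Ozawa]\label{prop:ozawa}
The function $C=C_{E_k}$ satisfies
\begin{equation}\label{eq:borel}
C\big(\smat{t_1}{*}{0}{t_2}g\big)=\eta(t_1)\psi(t_2)|t_2|^{-k}C(g).
\end{equation}
For $\kappa\in K$ we have $C(\kappa)=0$ unless $\gcd(\kappa_{21},\fm)=\fb$. In that case $C(\kappa)$ is a root of unity times
\[\lambda_0=2^{-d}N(\fa)^{-k}\frac{\tau(\eta\psi^{-1})}{\tau(\psi^{-1})}L(\eta^{-1}\psi,1-k).\]
\end{prop}

Here $\tau$ denotes a Gauss sum. Since $l\nmid2N(\fm)$, the factor in front of the $L$-value is a unit of $R$.

\section{Constant term formulae}

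Put
\[E=E_k-\eta(\fp)E_k^{(\fp)}\in M_k(\fn,\phi),\qquad\lambda=\lambda_0\Big(1-\frac{\eta(\fp)}{\psi(\fp)N(\fp)^k}\Big).\]
The Dirichlet series of $E$ is $(1-\eta(\fp)N(\fp)^{-s})L(\eta,s)L(\psi,s-k+1)$. Comparing this Euler product with \eqref{eq:hecke} shows that $E$ is a normalised eigenform. We have $c(\fq,E)=c(\fq,E_k)$ for $\fq\ne\fp$, and $c(\fq,E)=\psi(\fq)N(\fq)^{k-1}$ for $\fq\mid\fa\fp$.

\begin{lem}\label{lem:E}
The function $C_E$ satisfies \eqref{eq:borel}. For $\kappa\in K$, the value $C_E(\kappa)$ is a root of unity times $\lambda$ if $\gcd(\kappa_{21},\fn)=\fb$, and is zero otherwise.
\end{lem}

\begin{proof}
Right translation preserves \eqref{eq:borel}. In the Iwasawa decomposition of $\kappa_\fp\diag(\varpi_\fp^{-1},1)$ we can take $(t_1,t_2)=(\varpi_\fp^{-1},1)$ if $\fp\mid\kappa_{21}$, and $(t_1,t_2)=(1,\varpi_\fp^{-1})$ if not. Now $C_{E_k}$ is right invariant under $\GL_2(\OO_\fp)$. So \eqref{eq:borel} shows that $C_E(\kappa)$ is $C_{E_k}(\kappa)$ times $1-\eta(\fp)\eta(\fp)^{-1}=0$ in the first case, and times $1-\eta(\fp)\psi(\fp)^{-1}N(\fp)^{-k}$ in the second.
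\end{proof}

\begin{lem}\label{lem:theta}
For some $w>0$ there is a form $\Theta\in M_w(\OO,1)$ with coefficients in $R$ and $C_\Theta(g)=\|g\|^{-w}$.
\end{lem}

\begin{proof}
For narrow class number one this is just the theta series of $E_8\otimes\OO$, and in general it is a product of such series. Call a form $f$ of weight $w$ \emph{good at $g$} if $\|g\|^wf(\cdot,g)$ has constant term $1$ and has coefficients in the ring of integers of a cyclotomic field.

Fix an idele $y$, and put $\delta=\diag(y,1)$ and $\mathfrak t=(y\fd)^{-1}$. Let $(W,Q)$ be the totally positive quadratic space $E_8\otimes F$. At each finite place $v$ we can write $E_8\otimes\OO_v=I_v\oplus J_v$ with totally isotropic summands. Let $\mathcal L\subset W$ be the lattice with completions $I_v\oplus\mathfrak tJ_v$. Then $Q(\mathcal L)\subset\mathfrak t$, and the dual of $\mathcal L$ under the trace form is $y\mathcal L$.

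Let $\omega$ be the Weil representation of $\SL_2(\Af)$ attached to $W$ \cite{weil}, and let $\varphi$ be the characteristic function of $\mathcal L\otimes\hat{\mathbb Z}$. The two properties of $\mathcal L$ show that $\varphi$ is fixed by the upper and lower unipotent subgroups of $\delta\,\SL_2(\hat\OO)\delta^{-1}$, hence by the whole group. By Poisson summation,
\[\theta_Q(z,s\delta)=\sum_{x\in W}(\omega(s)\varphi)(x)\,q^{Q(x)}\qquad(s\in\SL_2(\Af))\]
obeys the weight $4$ transformation law under $\SL_2(F)$. For $s=\smat{a}{*}{0}{a^{-1}}$, the value $(\omega(s)\varphi)(x)$ is $|a|^4\varphi(ax)$ times a root of unity, which is $1$ at $x=0$. Also $\|s\delta\|=|a|^{-1}$. By the Iwasawa decomposition, $\theta_Q$ is good at every $s\delta$.

The same holds with $\epsilon Q$ in place of $Q$, for any totally positive unit $\epsilon$. The product of the $\theta_{\epsilon Q}(z,\delta)$ over $\epsilon\in\OO_+^\times/\OO^{\times2}$ is unchanged when $z$ is multiplied by such a unit, so it is modular for $\GL_2^+(F)\cap\delta K\delta^{-1}$. It therefore extends to a $K$-invariant form on $\GL_2^+(F)\delta K$. This form is good everywhere on that set, because each element of $\GL_2^+(F)$ is $\diag(a,1)$ times an element of $\SL_2(F)$.

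Letting $y$ run over the narrow ideal classes gives a $K$-invariant form $\Theta_1$, of even weight $w_1$, that is good on all of $G$. To make the character trivial, take $\Theta(z,g)=\prod_a|a|^{w_1}\Theta_1(z,ag)$, where $a$ runs over $\Af^\times/F^\times\hat\OO^\times$.
\end{proof}

\section{Mod $l$ Hilbert modular forms}

\subsection{A cusp form of large weight}

\begin{prop}\label{prop:lift}
Suppose that $\lambda\in\Lambda$. Then there are a power $n$ of $l$ with $\phi^n\equiv\phi$, and a cusp form $h\in S_{kn}(\fn,\phi^n)$ with coefficients in $R$, such that $c(\fc,h)\equiv c(\fc,E)$ for all $\fc$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:E} there is an $M\geq1$ such that every non-zero value of $\|g\|^kC_E(g)$ is $\lambda$ times an $M$-th root of unity. We may assume that $w\mid M$ and $\phi^M=1$. Among the powers of $\#(\mathbb{Z}[\eta,\psi]/\Lambda')$ choose $n>m$ with $n\equiv m\bmod M$. Then $x^n\equiv x$ for all $x\in\mathbb{Z}[\eta,\psi]$. Put
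\[h_0=E^m\big(E^{n-m}-\lambda^{n-m}\Theta^{k(n-m)/w}\big)\in M_{kn}(\fn,\phi^n).\]
If $C_E(g)\neq0$, then both terms in the bracket have constant term $\lambda^{n-m}\|g\|^{-k(n-m)}$ at $g$. Hence $h_0$ is a cusp form.

Since $\lambda\in\Lambda$, the expansions \eqref{eq:qexp} satisfy
\[h_0\equiv E^n\equiv\sum_{\nu\gg0}c(\nu y\fd,E)\,q^{n\nu}.\]
Thus $c(n\fc,h_0)\equiv c(\fc,E)$. By \eqref{eq:hecke}, the operator $T_l=\prod_{\fq\mid l}T_\fq$ satisfies $c(\fc,T_lf)\equiv c(l\fc,f)$ for every $f\in S_{kn}(\fn,\phi^n)$ with coefficients in $R$. So, writing $n=l^r$, we can take $h=T_l^rh_0$.
\end{proof}

\subsection{Changing the weight}

Let $e\in\{0,1\}$ have the parity of $d$. Let $D/F$ be a quaternion algebra split at all finite places and at exactly $e$ real places, and identify $(D\otimes\Af)^\times$ with $G$. For an open subgroup $U\subset K$ put
\[X_U=D_+^\times\backslash(\mathcal H^e\times G/U),\]
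where $D^\times_+$ consists of the elements of totally positive reduced norm. Then $X_U$ is a finite disjoint union of quotients $\Gamma_j\backslash\mathcal H^e$, where $\Gamma_j=(g_j^{-1}D_+^\times g_j\cap U)/(\OO^\times\cap U)$ is finite or Fuchsian. No $\Gamma_j$ has an element of order $l$. Indeed, such an element would force $\zeta_l+\zeta_l^{-1}\in F$, whereas $l\geq5$ is unramified.

For an $R[U]$-module $A$, finitely generated over $R$ and trivial on $\OO^\times\cap U$, put $H^i(U,A)=\bigoplus_jH^i(\Gamma_j,A)$. This is finitely generated and vanishes for $i>2e$. We write $H^i(\fn,A)$ when $U=U_0(\fn)$.

Let $k'>2$, and let $\chi$ be a character modulo $\fn$ of signature $(k',\dots,k')$. Let $V_{k',\chi}$ be the module of polynomials over $R$ in $d$ pairs of variables, one pair for each embedding of $F$, that are homogeneous of degree $k'-2$ in each pair. The integral matrices $g\in G$ with $\fn\mid g_{21}$ and $g_{22}$ prime to $\fn$ act on it by
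\begin{equation}\label{eq:action}
(gP)(x_1,x_2)=\chi_\fn(g_{22})^{-1}P((x_1,x_2)g_l),
\end{equation}
where $g_l$ is the component of $g$ above $l$. The double cosets of $\diag(\varpi_\fq,1)$ and $\diag(\varpi_\fq,\varpi_\fq)$ then define operators $T_\fq$ and $S_\fq$ on cohomology. Let $\TT$ be the polynomial ring over $R$ in all the $T_\fq$ and in the $S_\fq$ with $\fq\nmid l\fn$.

Put $\mathcal S_{k',\chi}=\bigoplus_\xi S_{k'}(\fn,\chi\xi)$, where $\xi$ runs over the characters of the class group of $F$. The following is classical (see \cite[\S16]{jl} and \cite[\S\S2, 6]{hida}, and \cite[Chapter 6]{hidabook} for $F=\QQ$).

\begin{thm}[Eichler--Shimura, Jacquet--Langlands]\label{thm:JL}
The space $H^i(\fn,V_{k',\chi})\otimes_R\mathbb{C}$ is zero for $i\neq e$. For $i=e$ it is isomorphic, as a Hecke module, to the sum of $2^e$ copies of $\mathcal S_{k',\chi}$ and, if $F=\QQ$, one copy of the Eisenstein subspace of $M_{k'}(\fn,\chi)$. The same holds at level $\fm$.
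\end{thm}

Let $\fM$ be the kernel of the map $\TT\to\FF$ given by the eigenvalues of $E$. We have $T_l\notin\fM$, because $c(\fq,E)\equiv\eta(\fq)$ for $\fq\mid l$. Let $s(k',\chi)$ be the total dimension of the generalised eigenspaces in $\mathcal S_{k',\chi}$ whose eigenvalues are congruent to those of $E$.

\begin{prop}\label{prop:weight}
The number $s(k',\chi)$ depends only on $k'$ modulo $l-1$ and $\chi$ modulo $\Lambda$.
\end{prop}

\begin{proof}
Write $V=V_{k',\chi}$ and $\bar V=V/\Lambda V$. Let $B$ be the space of functions $P:(\OO/l)^2\to\FF$ such that $P(ax)=N(a)^{k'-2}P(x)$ for all $a\in\OO/l$, with the action \eqref{eq:action}. Since $k'>2$, this module depends only on $k'$ modulo $l-1$ and $\chi$ modulo $\Lambda$. Evaluation of polynomials is an equivariant map $\bar V\to B$.

Let $\delta_l\in G$ be $\diag(l,1)$ above $l$ and trivial elsewhere. On both $\bar V$ and $B$ it acts by $P(x_1,x_2)\mapsto P(0,x_2)$, and in both its image is the line spanned by $N(x_2)^{k'-2}$. Evaluation identifies these two lines, so $\delta_l$ kills the kernel and the cokernel of $\bar V\to B$. The operator $T_l$ is the composite of a restriction, the map induced by $\delta_l$, and a corestriction. It therefore kills the cohomology of this kernel and cokernel. As $T_l\notin\fM$, we get $H^i(\fn,\bar V)_\fM\cong H^i(\fn,B)_\fM$ for all $i$.

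Now localise the exact sequences
\[0\to H^i(\fn,V)/\Lambda\to H^i(\fn,\bar V)\to H^{i+1}(\fn,V)[\Lambda]\to0\]
and take the alternating sum of dimensions. The torsion cancels, so Theorem \ref{thm:JL} gives
\[\sum_i(-1)^i\dim_\FF H^i(\fn,B)_\fM=(-1)^e\rank_RH^e(\fn,V)_\fM.\]
If $F\neq\QQ$, this rank is $2^es(k',\chi)$ and we are done.

If $F=\QQ$, the rank also includes an Eisenstein contribution. As $\fn$ is squarefree, the Eisenstein subspace has a basis of eigenforms indexed by the factorisations $\fn=\fn_1\fn_2$. Their $T_q$-eigenvalues are $\chi_1(q)+\chi_2(q)q^{k'-1}$, where $\chi=\chi_1\chi_2$ and $\chi_i$ is a Dirichlet character modulo $\fn_i$. So this contribution also depends only on $k'$ modulo $l-1$ and $\chi$ modulo $\Lambda$.
\end{proof}

\section{Local origin congruences}

We keep the hypotheses of Section \ref{sec:setup}.

\begin{thm}\label{thm:existence}
Suppose that
\[\ord_{\Lambda'}\big(L(\eta^{-1}\psi,1-k)(\eta(\fp)-\psi(\fp)N(\fp)^k)\big)>0.\]
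Then there is a normalised eigenform $f\in S_k(\fm\fp,\phi)$ such that
\begin{equation}\label{eq:cong}
c(\fq,f)\equiv\eta(\fq)+\psi(\fq)N(\fq)^{k-1}\bmod\Lambda\qquad\text{for all primes }\fq\nmid\fm\fp.
\end{equation}
It can be chosen so that $c(\fq,f)\equiv c(\fq,E)$ for every prime $\fq$.
\end{thm}

\begin{proof}
The hypothesis says that $\lambda\in\Lambda$, so we may take $n$ and $h$ as in Proposition \ref{prop:lift}. Then $kn\equiv k\bmod(l-1)$ and $\phi^n\equiv\phi$. The forms in $S_{kn}(\fn,\phi^n)$ with coefficients in $R$ make up a $\TT$-module. It is finite and free over $R$, since finitely many coefficients determine a form. By \eqref{eq:hecke}, the image of $h$ in its reduction is a non-zero vector killed by $\fM$. The Deligne--Serre lemma \cite[Lemme 6.11]{ds}, which lifts such a system of eigenvalues to characteristic zero, gives $s(kn,\phi^n)>0$. Hence $s(k,\phi)>0$ by Proposition \ref{prop:weight}. So some normalised eigenform in some $S_k(\fn,\phi\xi)$ has eigenvalues congruent to those of $E$. The eigenvalues of the $S_\fq$ show that $\xi\equiv1$, so $\xi$ has $l$-power order. As $l$ is odd, some power $\xi'$ of $\xi$ satisfies $\xi'^2=\xi^{-1}$. Twisting by the unramified character $\xi'\equiv1$ gives $f$.
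\end{proof}

We turn to the question of when $f$ can be taken to be a newform.

\begin{thm}\label{thm:main}
Consider the conditions
\begin{enumerate}
\item $\ord_{\Lambda'}\big(L(\eta^{-1}\psi,1-k)(\eta(\fp)-\psi(\fp)N(\fp)^k)\big)>0$,
\item $\Lambda'\mid(\eta(\fp)-\psi(\fp)N(\fp)^k)(\eta(\fp)-\psi(\fp)N(\fp)^{k-2})$.
\end{enumerate}
Suppose that a newform $f\in S_k(\fm\fp,\phi')$ with $\phi'\equiv\phi$ satisfies \eqref{eq:cong}. Then \textup{(1)} holds, and so does \textup{(2)} if $\phi'$ is unramified at $\fp$. Conversely, if \textup{(1)} and \textup{(2)} hold, then some newform in $S_k(\fm\fp,\phi)$ satisfies \eqref{eq:cong}.
\end{thm}

\noindent\textbf{Remark:} The converse in \cite[Theorem 5.2]{fr} assumes in addition that an $\fm$-new form satisfies the congruence, and that $l$ divides neither $N(\fp)+1$ nor an auxiliary integer. None of this is needed here.

\medskip
\noindent\textbf{Remark:} The proviso that $\phi'$ be unramified at $\fp$ is not stated in \cite{fr}, but the proof there uses it by taking $f$ to be special at $\fp$. It cannot be dropped. Take $F=\QQ$, $\eta=1$, $\psi$ of conductor $3$, $k=9$, $l=809$ and $p=2l+1=1619$, so that $L(\psi,-8)=2\cdot809/27$. If $\varepsilon$ has conductor $p$ and order $l$, then $L(\psi\varepsilon,-8)\equiv(1+p^8)L(\psi,-8)\equiv0$. The proof of Theorem \ref{thm:existence} applies to $E_9(1,\psi\varepsilon)$ in place of $E$, with Proposition \ref{prop:ozawa} in place of Lemma \ref{lem:E}. It gives an eigenform in $S_9(3p,\psi\varepsilon)$ satisfying \eqref{eq:cong}, which is new because its character is primitive. But the product in (2) is $4$ modulo $l$.

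\subsection{Necessary conditions}

We use the $q$-expansion principle \cite[Th\'eor\`eme 6.7]{rapoport} in the following form. Let $f$ be fixed by a principal congruence subgroup of $K$ of level prime to $l$. If all Fourier coefficients of $f(\cdot,1)$ lie in $\Lambda$, then (for $R$ large enough) so do those of $f(\cdot,\kappa)$, for every $\kappa\in\SL_2(\hat\OO)$.

\begin{proof}[Proof of necessity]
With $\mu$ the M\"obius function, put $f^\flat=\sum_{\fr\mid\fn}\mu(\fr)c(\fr,f)f^{(\fr)}$, and define $E^\flat$ in the same way. This deletes the coefficients at ideals that are not prime to $\fn$. By \eqref{eq:cong} and \eqref{eq:hecke}, the remaining coefficients of the two forms are congruent. Both forms have constant term zero at $g=1$, by Lemma \ref{lem:E}. Since $f^\flat$ is cuspidal, the $q$-expansion principle for $E^\flat-f^\flat$ gives $C_{E^\flat}(\kappa)\in\Lambda$ for $\kappa=\smat{1}{0}{\varpi_\fn}{1}$. Now
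\[\kappa\diag(\varpi_\fr^{-1},1)=\diag(\varpi_\fr^{-1},1)\smat{1}{0}{\varpi_{\fn/\fr}}{1}.\]
So by Lemma \ref{lem:E} only $\fr=\fa\fp$ contributes to $C_{E^\flat}(\kappa)$, and its contribution is a root of unity times $c(\fa\fp,E)\lambda$. As $c(\fa\fp,E)$ is a unit, we get $\lambda\in\Lambda$, which is (1).

For (2) we follow \cite{fr}. By Chebotarev and Brauer--Nesbitt, the Galois representation of $f$ has semisimplified reduction $\eta\oplus\psi\chi_l^{k-1}$, where $\chi_l$ is the cyclotomic character. If $\phi'$ is unramified at $\fp$, then $f$ is an unramified twist of the Steinberg representation there. So the eigenvalues of a Frobenius element at $\fp$ have ratio $N(\fp)^{\pm1}$ (\cite{carayol2}, \cite{taylor}). These eigenvalues reduce to $\eta(\fp)$ and $\psi(\fp)N(\fp)^{k-1}$, which gives (2).
\end{proof}

\subsection{Sufficient conditions}

Put $t_\fq=T_\fq^2-(N(\fq)+1)^2S_\fq$. If $T_\fq=\alpha+\beta$ and $N(\fq)S_\fq=\alpha\beta$, then
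\begin{equation}\label{eq:t}
t_\fq=(\alpha-N(\fq)\beta)(\alpha-N(\fq)^{-1}\beta).
\end{equation}
Let $\TT'\subset\TT$ be generated by the operators at $\fq\nmid l\fn$. Call a maximal ideal $\fN\subset\TT'$ with residue field $\FF$ \emph{admissible} if $t_\fq\notin\fN$ for infinitely many $\fq$, and there are $\FF$-valued narrow ray class characters $\chi_1,\chi_2$ such that $T_\fq=\chi_1(\fq)+\chi_2(\fq)$ and $N(\fq)S_\fq=\chi_1\chi_2(\fq)$ in $\TT'/\fN$.

The ideal $\fM\cap\TT'$ is admissible. Indeed, $l$ is unramified in the field cut out by $\eta$ and $\psi$. So infinitely many $\fq$ have $\eta(\fq)=\psi(\fq)=1$ and $N(\fq)$ a primitive root modulo $l$. For these, $t_\fq$ reduces to $(1-N(\fq)^k)(1-N(\fq)^{k-2})$, which is non-zero because $2<k<l-1$.

Let $\pi_1[z,g]=[z,g]$ and $\pi_2[z,g]=[z,g\diag(\varpi_\fp^{-1},1)]$ be the degeneracy maps at $\fp$. From now on $U\subset K$ is the principal congruence subgroup of level $l\fm$.

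\begin{lem}[Ihara's lemma]\label{lem:ihara}
Let $\fN$ be admissible, and let $A$ be a finite dimensional representation of $U_0(\fm)/U\OO^\times$ over $\FF$. Then
\[\pi^*=\pi_1^*+\pi_2^*:H^e(\fm,A)_\fN^2\longrightarrow H^e(\fn,A)_\fN\]
is injective.
\end{lem}

When $e=1$ we use Shimura's canonical models over $F$ of the curves $X=X_U$ and $X_0=X_{U\cap U_0(\fp)}$. The maps $\pi_i$ and the Hecke operators are defined over $F$, and the following hold (see \cite[\S\S1, 10]{carayol1}, and \cite[Chapters 6, 7, 9]{shimurabook}).
\begin{itemize}
\item[(a)] \emph{Congruence relation.} For almost all $\fq$, the Galois module $H^1(X,\FF)$ is unramified at $\fq$, and geometric Frobenius satisfies $\Phi_\fq^2-T_\fq\Phi_\fq+N(\fq)S_\fq=0$ on it.
\item[(b)] \emph{Reciprocity law.} Let $z\in\mathcal H$ be fixed by $F'^\times$, for a quadratic extension $F'/F$ inside $D$. Then the CM points $[z,g]$ are defined over $F'^{\mathrm{ab}}$. For $a\in\Af^\times$, the arithmetic Artin symbol of $a$, taken as an idele of $F'$, sends $[z,g]$ to $[z,ag]$.
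\end{itemize}
The opposite sign convention for canonical models replaces $a$ by $a^{-1}$ and $(T_\fq,S_\fq)$ by $(S_\fq^{-1}T_\fq,S_\fq^{-1})$. This multiplies $t_\fq$ by a unit and does not affect the argument.

\begin{proof}
The operator $t_\fq$ kills every function on $G/U$ that factors through the determinant. If $e=1$, it therefore kills $H^0(U,\FF)$. In either case, inflation--restriction embeds $H^e(\fm,A)_\fN$ in $H^e(U,\FF)_\fN\otimes A$. So it is enough to prove the vanishing of
\[Z=\{c=(c_1,c_2)\in H^e(U,\FF)^2:\pi_1^*c_1=\pi_2^*c_2,\ \fN c=0\}.\]

\smallskip
\noindent\textbf{Case 1: $e=0$.} For $c\in Z$, the function $c_1$ is right invariant under two adjacent maximal compact subgroups of $\GL_2(F_\fp)$, hence under $\SL_2(F_\fp)$. By strong approximation it factors through the determinant. So every $t_\fq$ kills it, and $c=0$.

\smallskip
\noindent\textbf{Case 2: $e=1$.} Suppose that $Z\neq0$. View $\chi_i$ as a Galois character by $\chi_i(\Phi_\fq)=\chi_i(\fq)$. By (a) and Chebotarev, $(\sigma-\chi_1(\sigma))(\sigma-\chi_2(\sigma))$ kills $Z$ for all $\sigma\in\mathrm{Gal}(\bar F/F)$. So $\mathrm{Gal}(\bar F/F^{\mathrm{ab}})$ acts through an $l$-group and has non-zero invariants. Among these we can choose $c\neq0$ on which $\mathrm{Gal}(\bar F/F)$ acts by a character $\rho$. We will compute $S_\fq$ on $c$ in terms of $\rho$.

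A \emph{loop} is a sequence $x=(x_0,\dots,x_{2r})$ in $X_0(\bar F)$ with $x_{2r}=x_0$, such that $x_{i-1}$ and $x_i$ have the same image under $\pi_1$ for odd $i$, and under $\pi_2$ for even $i$. Represent $c_1,c_2$ by \'etale $\FF$-torsors $P_1,P_2$, and choose an isomorphism $\iota:\pi_1^*P_1\to\pi_2^*P_2$. The composite
\[\iota_{x_{2r}}^{-1}\,\iota_{x_{2r-1}}\cdots\iota_{x_2}^{-1}\,\iota_{x_1}\]
is an automorphism of a fibre of $P_1$, so it is an element $c(x)\in\FF$. Both $\pi_i$ are bijective on components, so $x$ lies in one component of $X_0$. There $\iota$ is unique up to a constant, which cancels in the composite. Thus $c(x)$ is independent of the choices and linear in $c$. By transport of structure,
\begin{equation}\label{eq:transport}
c(\sigma x)=(\sigma^{-1}c)(x),\qquad c(x\varpi_\fq)=(S_\fq c)(x).
\end{equation}

\smallskip
\noindent\textbf{Claim.} There is a loop $x$ with $c(x)\neq0$ whose points all have the form $[z,g_i]$, for a single $z$ as in (b).

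\smallskip
Choose a component of $X_0$ such that $c_i$ is non-zero on its image under $\pi_i$, for some $i$. It is the image of $\mathcal H\times\{g\}$ for some $g$ with $g_\fp=1$. Let $\Gamma\subset\mathrm{PSL}_2(\mathbb{R})$ be the image of the group of elements of $D_+^\times$ that lie in $gUg^{-1}$ away from $\fp$ and have unit reduced norm at $\fp$. By strong approximation, $\Gamma$ is dense in $\mathrm{PSL}_2(\mathbb{R})$, and it acts on the tree of $\mathrm{PGL}_2(F_\fp)$ with an edge $\epsilon$ as fundamental domain. So $\Gamma=\Gamma_1*_{\Gamma_0}\Gamma_2$, where $\Gamma_0,\Gamma_1,\Gamma_2$ are the stabilisers of $\epsilon$ and of its ends \cite[I.4]{trees}. These groups are torsion free, as $l$ divides the level. They are the fundamental groups of our component and of its two images. Hence $c_1$ and $c_2$ glue to a non-zero homomorphism $\tilde c:\Gamma\to\FF$.

The elliptic elements form a non-empty open subset of $\mathrm{PSL}_2(\mathbb{R})$. By density, every element of $\Gamma$ close to $1$ is a quotient of two elliptic elements of $\Gamma$. Also, a dense subgroup of a connected group is generated by its elements close to $1$. So $\tilde c(\gamma)\neq0$ for some elliptic $\gamma\in\Gamma$. Its fixed point $z$ is as in (b), with $F'=F(\gamma)$.

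Join $\epsilon$ to $\gamma\epsilon$ by edges $\epsilon=\epsilon_0,\dots,\epsilon_{2r}=\gamma\epsilon$, allowing repetitions, so that consecutive edges share vertices of types $1,2,1,2,\dots$ in turn. Our component is $\Gamma\backslash(\mathcal H\times\{\text{edges}\})$, and the points $(z,\epsilon_i)$ form a loop $x$ because $\gamma z=z$. The torsor $P_i$ is $\Gamma\backslash(\mathcal H\times\{\text{vertices of type }i\}\times\FF)$, where $\Gamma$ acts on $\FF$ through $\tilde c$. We can take $\iota$ to preserve the last coordinate, and then $c(x)=\pm\tilde c(\gamma)\neq0$. This proves the claim.

\smallskip
Let $\sigma$ lift the Artin symbol over $F'$ of $\varpi_\fq$. It acts on $F^{\mathrm{ab}}$ as $\Phi_\fq^{-2}$, and $\sigma x=x\varpi_\fq$ by (b). Since $c(x)\neq0$, \eqref{eq:transport} shows that $S_\fq=\rho(\Phi_\fq)^2$ in $\TT'/\fN$. Then (a) gives $T_\fq=(N(\fq)+1)\rho(\Phi_\fq)$. Hence $t_\fq\in\fN$ for almost all $\fq$, contrary to admissibility.
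\end{proof}

\begin{proof}[Proof of sufficiency]
Put $V=V_{k,\phi}$ and $\bar V=V/\Lambda V$. Let $H^e_!$ be the image of compactly supported cohomology in $H^e$, which is all of $H^e$ unless $F=\QQ$. Throughout this proof we localise at the intersection of $\fM$ with the subring of $\TT$ that omits $T_\fp$.

For $\fc\in\{\fm,\fn\}$, the module $H(\fc)=H_!^e(\fc,V)$ is free over $R$ with reduction $H^e_!(\fc,\bar V)$. If $e=0$, this holds because the $\Gamma_j$ have order prime to $l$. If $e=1$, it holds because $H^0(\fc,\bar V)$ and, by duality, $H^2_c(\fc,\bar V)$ are killed by the $t_\fq$ and so vanish. For $F=\QQ$ we also need the cokernel of $H^1_!\to H^1$ to be free and to commute with reduction. That cokernel is a direct summand of $\bigoplus V/(u-1)V$, where $u$ runs over generators of the cusp stabilisers. It has both properties because $k-2<l$ and the cusp widths are prime to $l$.

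By Lemma \ref{lem:ihara} for $\bar V$, the map $\pi^*:H(\fm)^2\to H(\fn)$ is injective modulo $\Lambda$. Poincar\'e duality pairs $H^e_!(\fc,\bar V)$ perfectly with $H^e_!(\fc,\bar V^\vee)$, and makes the trace $\pi_*:H(\fn)\to H(\fm)^2$ adjoint to $\pi^*$. For $\fq\nmid l\fn$ the adjoints of $T_\fq,S_\fq$ are $S_\fq^{-1}T_\fq,S_\fq^{-1}$, so duality preserves admissibility. Lemma \ref{lem:ihara} for $\bar V^\vee$ therefore shows that $\pi_*$ is surjective modulo $\Lambda$.

Suppose that no newform in $S_k(\fn,\phi)$ satisfies \eqref{eq:cong}. Twisting as in the proof of Theorem \ref{thm:existence}, we see that no newform of level $\fn$ contributes to $H(\fn)$. Every character $\phi\xi$ has conductor $\fm$, so all newforms that contribute have level $\fm$. Thus $\rank H(\fn)=2\rank H(\fm)$, and both $\pi^*$ and $\pi_*$ are isomorphisms. In terms of the Hecke operators of level $\fm$,
\[\pi_*\pi^*=\begin{pmatrix}N(\fp)+1&S_\fp^{-1}T_\fp\\T_\fp&N(\fp)+1\end{pmatrix}.\]
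Its determinant is $-S_\fp^{-1}t_\fp$, so $t_\fp$ is invertible on $H(\fm)$.

By (1), Theorem \ref{thm:existence} gives an eigenform $f$ with $c(\fp,f)\equiv\psi(\fp)N(\fp)^{k-1}$. It must come from a newform $f_0$ of level $\fm$, and $f_0$ contributes to $H(\fm)$. Since $c(\fp,f)$ is a root of $Y^2-c(\fp,f_0)Y+\phi(\fp)N(\fp)^{k-1}$, the other root is congruent to $\eta(\fp)$. By \eqref{eq:t} and (2), the eigenvalue of $t_\fp$ on $f_0$ lies in $\Lambda$. This contradicts the invertibility of $t_\fp$.
\end{proof}

\end{document}
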